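\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Con}[theorem]{Conjecture}

\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\qbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\title{Erd\H{o}s--Ko--Rado theorems beyond the ratio bound\\ for chambers and Hermitian polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two Erd\H{o}s--Ko--Rado problems in finite buildings for which the ratio bound fails to give the answer. The first concerns pairwise non-opposite chambers of $\F_q^n$ with $n$ odd, and the second concerns pairwise intersecting generators of the Hermitian polar space $H(2d-1,q^2)$ with $d$ odd. The eigenvalues of both graphs are known. We use them together with the dimensions of the eigenspaces, which for chambers are the generic degrees of $\mathcal H_q(S_n)$. For all $n\ge6$ and all odd $d\ge7$, apart from finitely many pairs $(n,q)$ and $(d,q)$, we determine the maximum size and every family of that size. For $d=5$ we determine the maximum asymptotically.
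\end{abstract}

\section{Introduction}

In this paper, we consider two families of Kneser-type graphs. The vertices of the first are the chambers, or complete flags, of $\F_q^n$, and two chambers are adjacent if they are opposite. The vertices of the second are the generators of $H(2d-1,q^2)$, and two generators are adjacent if they are disjoint. When $n$ or $d$ is even, the least eigenvalue gives the independence number. When it is odd, the resulting bound is too large. We show that the largest independent sets are nevertheless governed by a single point or hyperplane.

Some of our tools also appear in card shuffling. Arfaee and Wong \cite{AW} analyze three walks on the Iwahori--Hecke algebra $\mathcal H_q(S_n)$ by reading their spectra from the Jucys--Murphy elements and leaving the generic degrees in the spectral sum. The partition $(n-1,1)$ turns out to dominate, and the opposing bound comes from the Demazure product. The opposition operator is a square root of a product of short systematic scans, so its spectrum can be read in the same way.

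\subsection{History of problems}

The theorem of Erd\H{o}s, Ko and Rado \cite{EKR} describes the largest intersecting families of sets. Hsieh \cite{Hs} and Frankl and Wilson \cite{FW} proved the analogue for subspaces.

For generators of polar spaces, Stanton \cite{St} applied the Delsarte--Hoffman ratio bound in 1980. Pepe, Storme and Vanhove \cite{PSV} then classified the largest intersecting families in every finite classical polar space except $H(2d-1,q^2)$ with $d\ge5$ odd. In this remaining case, the generators through a point form a family of size about $q^{(d-1)^2}$, while the ratio bound is about $q^{d(d-1)}$. Ihringer and Metsch \cite{IM} lowered the bound to order
\[
 q^{(d-1)^2+1},
\]
and Metsch \cite{Me} improved it further within that order. To our knowledge, the order of magnitude was not known for any odd $d\ge5$.

Ihringer, Metsch and M\"uhlherr \cite{IMM} formulated the problem for flags in spherical buildings. Using Brouwer's eigenvalues \cite{Br}, De Beule, Mattheus and Metsch \cite{DMM} showed that a family of pairwise non-opposite chambers of $\F_q^n$ has density at most
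\[
 \frac1{q^{n/2}+1}.
\]
This is attained for even $n$, and Heering, Lansdown and Metsch \cite{HLM} classified the extremal families when $q$ is large in terms of $n$. For odd $n$, the bound exceeds the known examples by a factor of about $\sqrt q$. Heering \cite{H1} solved the case $n=5$ for large $q$, following the work of Blokhuis and Brouwer \cite{BB} on line--plane flags. Flags consisting of the two middle subspaces only are treated, for large $q$, in \cite{H2}. We know of no odd $n\ge7$ for which the problem on chambers had been solved.

\subsection{Main results}

Let $q$ be a prime power, and write $\theta=q^{-1}$ and $[r]=(q^r-1)/(q-1)$. Points and lines are subspaces of dimension $1$ and $2$. A \emph{chamber} of $V=\F_q^n$ is a chain $F=(F_1\subset\dots\subset F_{n-1})$ with $\dim F_i=i$; we put $F_0=0$ and $F_n=V$. Chambers $F,F'$ are \emph{opposite} if $F_i\cap F'_{n-i}=0$ for all $i$. An \emph{EKR family} contains no opposite pair, and its \emph{density} is the proportion of all chambers that it contains. With $m=\lfloor n/2\rfloor$, set
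\[
 \alpha_n=\frac1{q^m+1}\quad(n=2m),\qquad
 \alpha_n=\frac1{[n]}\Bigl([m]+\frac{q^m}{q^m+1}\Bigr)\quad(n=2m+1).
\]

\begin{theorem}[Chambers]\label{T-chambers}
Suppose that $n\ge6$ and
\begin{equation}\label{eq:hyp}
 q^{m-2}\ge10^6\,n^4 .
\end{equation}
Then every EKR family of chambers of $\F_q^n$ has density at most $\alpha_n$. Up to duality, the families of density $\alpha_n$ are the following, where $P$ is a point.
\begin{enumerate}
\item For even $n$, the family $\{F:P\subseteq F_m\}$.
\item For odd $n$, the families
\[
 \{F:P\subseteq F_m\text{ or }\ell\subseteq F_{m+1}\}
 \quad\text{and}\quad
 \{F:P\subseteq F_m\text{ or }P\subseteq F_{m+1}\subseteq H\},
\]
where $\ell$ is a line and $H$ is a hyperplane, each containing $P$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:hyp} excludes only finitely many pairs $(n,q)$ with $n\ge6$, and it holds for every $q$ once $n\ge100$. The even case is new for small $q$. The theorem also applies to partial flags whose type contains $m$ and is invariant under $i\mapsto n-i$. Indeed, an EKR family of such flags lifts to an EKR family of chambers of the same density, and the families above involve only $F_m$ and $F_{n-m}$.

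We next turn to polar spaces. A \emph{generator} of $H(2d-1,q^2)$ is a totally isotropic $d$-dimensional subspace for a non-degenerate Hermitian form on $\F_{q^2}^{2d}$. A family is \emph{intersecting} if any two members meet nontrivially. A \emph{pencil} consists of all generators through an isotropic point.

\begin{theorem}[Hermitian polar spaces]\label{T-herm}
For all but finitely many pairs $(d,q)$ with $d\ge7$ odd, an intersecting family of generators of $H(2d-1,q^2)$ has at most
\[
 \prod_{i=1}^{d-1}\bigl(q^{2i-1}+1\bigr)
\]
members, with equality only for pencils. For $d=5$, the maximum size is $(1+o(1))q^{16}$ as $q\to\infty$.
\end{theorem}

We do not settle the finitely many excluded pairs, or the exact maximum for $d=5$.

Both proofs show first that a large independent set has much of its weight on one eigenspace $U$. We then square its projection onto $U$ to find a point or hyperplane on which the set is dense. The remaining components are controlled by comparing a trace with the dimension of an eigenspace, a device that goes back at least to Sarnak and Xue \cite{SX}. The passage from low-degree weight to a dense restriction is in the spirit of Khot, Minzer and Safra \cite{KMS} and of Ellis, Kindler and Lifshitz \cite{EKL}. We prove the versions we need directly, since the exact powers of $q$ matter.

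\subsection{Organization}

Section~\ref{sec:background} recalls the action of the Hecke algebra on chambers and constructs the extremal families. Section~\ref{sec:weight} gives two bounds for the weight on the partition $(n-1,1)$. Section~\ref{sec:chambers} combines them to prove Theorem~\ref{T-chambers}. Finally, Section~\ref{sec:herm} treats Hermitian polar spaces and proves Theorem~\ref{T-herm}.

\section{Background and Preliminaries}\label{sec:background}

\subsection{Chambers and the Iwahori--Hecke algebra}

Let $n\ge6$, $G=\mathrm{GL}(V)$ and $N=[n]$. Let $X$ be the set of chambers. Densities and inner products refer to the uniform probability measure. We often use $q^{r-1}\le[r]\le2q^{r-1}$.

For $w\in S_n$, let $\widetilde T_w$ average a function over the chambers in relative position $w$ to a given one. These operators span a copy of $\mathcal H_q(S_n)$ that commutes with $G$, and
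\[
 L^2(X)=\bigoplus_{\lambda\vdash n}V_\lambda\otimes S_q^\lambda ;
\]
see \cite{GP}. Here $S_q^\lambda$ is the irreducible Hecke module, and $V_\lambda$ is an irreducible $G$-module whose dimension is the \emph{generic degree} $t_\lambda$. The functions on points form the module $V_{(n)}\oplus V_{(n-1,1)}$, and the functions on lines form $V_{(n)}\oplus V_{(n-1,1)}\oplus V_{(n-2,2)}$. Hence
\[
 t_{(n-1,1)}=N-1=q[n-1],\qquad
 t_{(n-2,2)}=\qbin n2q-N\ge\frac12\qbin n2q .
\]
We write $\Pi$ for the orthogonal projection onto the summand indexed by $(n-1,1)$. Its rank is $(n-1)(N-1)$.

\subsection{Eigenvalues}

Let $A=\widetilde T_{w_0}$, where $w_0$ is the longest permutation. This self-adjoint operator averages over opposite chambers. The next lemma is known \cite{Br,DMM}; we recall the argument.

\begin{lemma}\label{lem:eig}
The eigenvalues of $A$ have absolute value $\theta^{n/2}$ on the summand indexed by $(n-1,1)$, and at most $\theta^{n-1}$ on those with $\lambda_1\le n-2$. If $f$ is the indicator of an EKR family of density $\alpha$, then
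\begin{equation}\label{eq:hoffman}
 \alpha^2\le\theta^{n/2}\|\Pi f\|^2+\theta^{n-1}\alpha,
 \qquad
 \alpha\le\frac1{q^{n/2}+1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $A^2=K_2K_3\cdots K_n$, where
$K_r=\widetilde T_{s_{r-1}}\cdots\widetilde T_{s_1}^{\,2}\cdots\widetilde T_{s_{r-1}}$
is the short systematic scan on $r$ positions. It is an affine function of a Jucys--Murphy element, and it acts on the seminormal vector of a tableau by $q^{c_r-r+1}$, where $c_r$ is the content of the box containing $r$ \cite{DR,AW}. Thus $A^2$ acts on $S_q^\lambda$ by $\theta^{\binom n2-c(\lambda)}$, where $c(\lambda)$ is the sum of the contents.

The exponent is $n$ for $(n-1,1)$ and $2n-2$ for $(n-2,2)$. It increases as $\lambda$ decreases in the dominance order. Both inequalities now follow by expanding $\langle f,Af\rangle=0$ and using $\|f-\alpha\|^2=\alpha-\alpha^2$.
\end{proof}

\subsection{Positions and generic degrees}

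For a point $P$ and a hyperplane $H$, define
\[
 \pos_P(F)=\min\{i:P\subseteq F_i\},\qquad
 \pos_H(F)=\min\{i:F_{n-i}\subseteq H\}.
\]
Duality preserves opposition and exchanges these notions. We call the sets $\{\pos_P=i\}$ and $\{\pos_H=i\}$ \emph{layers}. A layer of index $i$ has density
\[
 p_i=\frac{q^{i-1}}N,\qquad \tfrac12\theta^{n-i}\le p_i\le\theta^{n-i}.
\]
The layers of $P$ are the orbits of its stabilizer $G_P$. So the averaging operator $E_P$ of $G_P$ is the conditional expectation given $\pos_P$. It commutes with $A$ and $\Pi$.

\begin{lemma}\label{lem:plancherel}
Let $f$ be the indicator of a family of density $\alpha$, and let $\delta_i(P)$ be its density inside $\{\pos_P=i\}$. Then
\[
 \|\Pi f\|^2=t_{(n-1,1)}\avg_P\sum_{i=1}^np_i\bigl(\delta_i(P)-\alpha\bigr)^2 .
\]
\end{lemma}

\begin{proof}
The operator $\avg_PE_P$ comes from a class function on $G$, so it acts on $V_\lambda$ by $\dim V_\lambda^{G_P}/t_\lambda$. By Frobenius reciprocity, the numerator is $1$ for $(n)$ and $(n-1,1)$, and $0$ otherwise. Apply this to $f-\alpha$.
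\end{proof}

\subsection{The extremal families and the product at \texorpdfstring{$\theta=0$}{theta=0}}

\begin{lemma}\label{lem:positions}
For a uniformly random opposite pair $(F,F')$, the probability that $\pos_P(F)=i$ and $\pos_P(F')=j$ is $c_{ij}p_ip_j$. Here $c_{ij}=0$ if $i+j\le n$, and $\frac12\le c_{ij}\le2$ otherwise.
\end{lemma}

\begin{proof}
By transitivity, we may choose $P$ at random and fix $F_r=\langle e_1,\dots,e_r\rangle$ and $F'_r=\langle e_{n+1-r},\dots,e_n\rangle$. The last nonzero coordinate of $P$ must have index $i$, and the first must have index $n+1-j$. There is no such point if $i+j\le n$, there is one if $i+j=n+1$, and there are $(q-1)q^{i+j-n-2}$ otherwise. So $c_{ij}$ equals $0$, $Nq^{1-n}$ or $1-\theta^n$.
\end{proof}

\begin{lemma}\label{lem:middle}
Let $n=2m+1$. Reduction modulo $P$ maps $\{\pos_P=m+1\}$ onto the chambers of $V/P$, with fibers of equal size. Two chambers in this layer are opposite if and only if their images are opposite.
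\end{lemma}

\begin{proof}
The image is given by $\bar F_i=(F_i+P)/P$ for $i\le m$, and $\bar F_i=F_{i+1}/P$ for $i\ge m$. The map is $G_P$-equivariant, which gives the first claim. For $i\le m$ we have $P\subseteq F'_{n-i}$. Hence $F_i+F'_{n-i}=V$ if and only if $\bar F_i+\bar F'_{2m-i}=V/P$. The other conditions follow by exchanging $F$ and $F'$.
\end{proof}

By Lemma~\ref{lem:positions}, $\{\pos_P\le m\}$ is an EKR family of density $[m]/[n]$. For even $n$ this equals $\alpha_n$. For odd $n$, the two lemmas allow us to add the preimage of any EKR family of $V/P$. Taking the family in Theorem~\ref{T-chambers}(1) or its dual gives the two families in Theorem~\ref{T-chambers}(2), and these have density $\alpha_n$.

\begin{remark}
These examples can also be described at $\theta=0$. The Schubert cells of $x$ and $y$ contain an opposite pair exactly when $\widetilde T_{w_0}$ occurs in $\widetilde T_{x^{-1}}\widetilde T_y$. The top term of this product is the Demazure product $x^{-1}\star y$, as in \cite[Section~6]{AW}. So a union of cells is an EKR family if and only if no such Demazure product equals $w_0$, whatever the value of $q$. Such sets of permutations generate the slim ideals of \cite{KLP}. Theorem~\ref{T-chambers} shows that every largest family is a union of cells.
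\end{remark}

\section{Bounding the weight on \texorpdfstring{$(n-1,1)$}{(n-1,1)}}\label{sec:weight}

\subsection{A global bound}

The first bound applies to arbitrary families. It shows that a small family can have large weight on $(n-1,1)$ only by being dense in a layer.

\begin{proposition}\label{prop:global}
Let $f$ be the indicator of a family $\cF$ of density $\alpha>0$. Let $\delta$ be the largest density of $\cF$ inside a layer of a point or of a hyperplane. Then
\[
 \|\Pi f\|^2\le120\,n\bigl(\delta\alpha+q\,\alpha^{3/2}\bigr).
\]
\end{proposition}

\begin{proof}
Put $D=\delta/\alpha\ge1$, and let $F$ be uniform in $\cF$. For $1\le i\le n-1$, define
\[
 \varphi_i(P)=\frac N{[i]}\,\mathbb P(P\subseteq F_i)-1,\qquad v_i=\avg_P\varphi_i(P)^2 .
\]
The function $\varphi_i$ has mean zero and satisfies $0\le1+\varphi_i\le D$. We claim that
\begin{equation}\label{eq:claim}
 q^{i-1}v_i\le10D+2q\,\alpha^{-1/2}.
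\end{equation}
For $i=1$ this follows from $v_1\le\avg(1+\varphi_1)^2\le D$. Fix $i\ge2$ and drop the index from $\varphi$ and $v$.

\emph{Squaring.} Let $h$ be the density of the law of $F_i$ with respect to the uniform measure on $i$-spaces. Then $h\le1/\alpha$, so $\|h\|^2\le1/\alpha$. For a line $\ell$, let $u(\ell)$ be the average of $h$ over the $i$-spaces containing $\ell$.

Choose two points $P,P'$ of $F_i$ independently and uniformly. We have $\mathbb E\,\varphi(P)=\avg(1+\varphi)\varphi=v$. Conditioning on $F_i$ and applying Jensen's inequality gives $\mathbb E\,\varphi(P)\varphi(P')\ge v^2$. The two points coincide with probability $1/[i]$. Given that they differ, their law has density $u(P+P')$ with respect to the uniform law on distinct pairs. Therefore
\begin{equation}\label{eq:square}
 v^2\le\frac{Dv}{[i]}+\Bigl|\avg_{P\ne P'}u(P+P')\varphi(P)\varphi(P')\Bigr| .
\end{equation}
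Write $u=1+u_1+u_2$ with $u_1\in V_{(n-1,1)}$ and $u_2\in V_{(n-2,2)}$. The constant term contributes $v/(N-1)$ in absolute value.

\emph{The term $u_2$.} Let $\Gamma$ be the averaging map that takes $h$ to $u$. The positive semidefinite operator $\Gamma\Gamma^*$ moves from a line to a random $i$-space containing it, and then to a random line of that space. Its trace is $\qbin n2q/\qbin i2q$. Its eigenvalue on $V_{(n-2,2)}$ has multiplicity $t_{(n-2,2)}$, and so is at most $2/\qbin i2q\le2q^{4-2i}$. Thus $\|u_2\|^2\le2q^{4-2i}/\alpha$. Since $\avg_{P\neq P'}\varphi(P)^2\varphi(P')^2\le2v^2$, Cauchy--Schwarz bounds the contribution of $u_2$ by $2q^{2-i}\alpha^{-1/2}v$.

\emph{The term $u_1$.} Averaging over the lines through $P$ sends $u$ to $1+\varphi(P)$ and annihilates $u_2$. It sends the function $\ell\mapsto\sum_{R\subseteq\ell}\varphi(R)$ to $(1-\frac q{N-1})\varphi(P)$. Hence
\[
 u_1(\ell)=c\sum_{R\subseteq\ell}\varphi(R),\qquad c=\Bigl(1-\frac q{N-1}\Bigr)^{-1}\le2 .
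\]
For a hyperplane $H$, put $\Phi(H)=\sum_{P\subseteq H}\varphi(P)$. Counting the hyperplanes through one or two points gives
\[
 \sum_H\Phi(H)=0,\qquad \sum_{H\supseteq P}\Phi(H)=q^{n-2}\varphi(P),\qquad \sum_H\Phi(H)^2=q^{n-2}Nv .
\]
A hyperplane contains either one or all $q+1$ points of a line, so $u_1(\ell)=c\,q^{3-n}\sum_{H\supseteq\ell}\Phi(H)$. It follows that
\begin{equation}\label{eq:cubic}
 \sum_{P\ne P'}u_1(P+P')\varphi(P)\varphi(P')
 =c\,q^{3-n}\sum_H\Phi(H)^3-c\,q\sum_P\varphi(P)^3 .
\end{equation}
The subspace $F_i$ has $[i-1]+q^{i-1}\one\{F_i\subseteq H\}$ points in $H$. As $\Phi$ has mean zero,
\[
 \Phi(H)=\frac{Nq^{i-1}}{[i]}\Bigl(\mathbb P(F_i\subseteq H)-\frac{[n-i]}N\Bigr).
\]
The set $\{F_i\subseteq H\}$ is a union of layers, so the probability here is at most $D[n-i]/N$. Thus $|\Phi|\le D[n-i]$. Dividing \eqref{eq:cubic} by $N(N-1)$, we see that $u_1$ contributes at most
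\[
 \frac{2qv\,(D[n-i]+D)}{N-1}\le8Dq^{1-i}v .
\]
Substituting the three contributions in \eqref{eq:square} proves \eqref{eq:claim}.

\emph{Summing over $i$.} With $\varphi_0=\varphi_n=0$, we have
\[
 p_i\bigl(\delta_i(P)-\alpha\bigr)=\frac\alpha N\bigl([i]\varphi_i(P)-[i-1]\varphi_{i-1}(P)\bigr),
\]
and hence $p_i(\delta_i-\alpha)^2\le8\alpha^2(q^{i-1}\varphi_i^2+q^{i-3}\varphi_{i-1}^2)/N$. Lemma~\ref{lem:plancherel} now gives $\|\Pi f\|^2\le12\alpha^2\sum_iq^{i-1}v_i$, and \eqref{eq:claim} finishes the proof.
\end{proof}

\subsection{A local bound}

Lemma~\ref{lem:eig} gives an expander mixing lemma with error $\theta^{n/2}$. For a set that lies inside one layer, the generic degree yields a much smaller error.

\begin{proposition}\label{prop:local}
Let $S\subseteq\{\pos_P=i\}$ and $S'\subseteq\{\pos_P\ge n+1-i\}$ have densities $a$ and $b$ in $X$. Then
\[
 \langle\one_S,A\one_{S'}\rangle=c\,ab+e,\qquad
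 \tfrac12\le c\le2,\qquad |e|\le3\sqrt{n\theta^{n-1}p_i}\,\sqrt{ab},
\]
and $e=0$ if $S$ is the whole layer. In particular, if $S$ and $S'$ lie in the same EKR family, then
\begin{equation}\label{eq:local}
 ab\le36\,n\,\theta^{n-1}p_i .
\end{equation}
\end{proposition}

\begin{proof}
Put $g=\one_S-E_P\one_S$ and $g'=\one_{S'}-E_P\one_{S'}$. Then
\[
 \langle\one_S,A\one_{S'}\rangle=\langle E_P\one_S,AE_P\one_{S'}\rangle+\langle g,Ag'\rangle .
\]
The first term has the form $c\,ab$ by Lemma~\ref{lem:positions}. Let $e$ be the second term. By Lemma~\ref{lem:eig},
\[
 |e|\le\bigl(\theta^{n/2}\|\Pi g\|+\theta^{n-1}\sqrt a\bigr)\sqrt b .
\]

We bound $\|\Pi g\|$ by a trace. The group $G_P$ acts transitively, with rank three, on the points other than $P$. The three irreducible constituents of this action are the constants, the mean-zero functions that are constant on each line through $P$, and their orthogonal complement. Their dimensions are $1$, $[n-1]-1$ and $(q-1)[n-1]$. So every nontrivial $G_P$-constituent of $V_{(n-1,1)}$ has dimension at least $[n-1]-1$.

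Let $M$ be multiplication by the indicator of $\{\pos_P=i\}$, and let $\Pi^\circ=\Pi(1-E_P)$. The operator $\Pi^\circ M\Pi^\circ$ is positive semidefinite and commutes with $G_P$. Each of its nonzero eigenvalues therefore has multiplicity at least $[n-1]-1$. Since the kernel of $\Pi$ is constant on the diagonal,
\[
 \tr(\Pi^\circ M\Pi^\circ)\le\tr(\Pi M)=p_i(n-1)\,t_{(n-1,1)} .
\]
Hence $\|\Pi^\circ M\|^2=\|\Pi^\circ M\Pi^\circ\|\le2nq\,p_i$. As $\Pi g=\Pi^\circ Mg$, we obtain $\|\Pi g\|^2\le2nq\,p_i\,a$. The bound on $e$ follows, because $\theta^{n-1}\le2p_i$. If $S$ is the whole layer, then $g=0$. Finally, \eqref{eq:local} is the case $\langle\one_S,A\one_{S'}\rangle=0$.
\end{proof}

\section{Upper bound for chambers}\label{sec:chambers}

Throughout this section we assume \eqref{eq:hyp}, and $\cF$ is an EKR family of density
\[
 \alpha\ge\alpha_n\ge\tfrac12\theta^{n-m}.
\]
Call a layer \emph{heavy} if $\cF$ has density at least $\varepsilon=\theta^{1/2}/(2000n)$ inside it. If $\{\pos_P=i\}$ is heavy, then \eqref{eq:local} shows that $\cF\cap\{\pos_P>n-i\}$ has density at most
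\begin{equation}\label{eq:eta}
 \eta:=\frac{36n\theta^{n-1}}\varepsilon=72000\,n^2\theta^{n-3/2}\le\frac{\theta^{n-m}}{16n^2}.
\end{equation}
Let $k$ be the least positive integer with $q^k\ge128$.

\subsection{Finding a heavy layer}

\begin{lemma}\label{lem:low}
The chambers of $\cF$ that lie in a heavy layer $\{\pos_P=i\}$ with $i\le m-k$ have total density at most $\alpha/4$. The same holds for hyperplanes.
\end{lemma}

\begin{proof}
Fix $i\le m-k$, and let $W$ be the span of the points whose $i$th layer is heavy. We may assume that $r=\dim W\ge1$. Apply \eqref{eq:eta} to $r$ of these points that span $W$. Apart from a set of density $n\eta$, every $F\in\cF$ then satisfies $W\subseteq F_{n-i}$.

A chamber in one of the heavy layers of index $i$ satisfies $F_i\cap W\ne0$. A uniformly random chamber has $W\subseteq F_{n-i}$ with probability at most $\theta^{ir}$. Given $F_{n-i}$, each point of $W$ lies in $F_i$ with probability $[i]/[n-i]$. So the two conditions hold together with probability at most
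\[
 \theta^{ir}\,\frac{[r][i]}{[n-i]}\le4q^{-(i-1)r+2i-n-1}\le4\theta^{n-i}.
\]
Summing over $i$ gives at most $n^2\eta+8\theta^{n-m+k}\le\alpha/8+\alpha/8$. The second statement is dual to the first.
\end{proof}

\begin{lemma}\label{lem:heavy}
There is a heavy layer of index $i>m-k$.
\end{lemma}

\begin{proof}
Remove from $\cF$ all chambers in heavy layers of index at most $m-k$. By Lemma~\ref{lem:low}, the remaining EKR family has density $\alpha'\ge\alpha/2\ge\theta^{n-m}/4$. Let $f$ be its indicator and $\delta$ its largest density inside a layer. Since $\alpha'\ge2\theta^{n-1}$, \eqref{eq:hoffman} and Proposition~\ref{prop:global} give
\[
 \tfrac12q^{n/2}\alpha'\le\frac{\|\Pi f\|^2}{\alpha'}\le120\,n\bigl(\delta+q\sqrt{\alpha'}\bigr).
\]
By \eqref{eq:hyp} we have $\alpha'\ge(480n)^2q^{2-n}$, so $120\,nq\sqrt{\alpha'}\le\frac14q^{n/2}\alpha'$. Therefore
\[
 \delta\ge\frac{q^{n/2}\alpha'}{480n}\ge\frac{\theta^{1/2}}{1920n}\ge\varepsilon .
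\]
A layer attaining $\delta$ is thus heavy for $\cF$. It was not emptied, so its index exceeds $m-k$.
\end{proof}

By duality, we may assume that this layer belongs to a point $P$.

\subsection{The exact bound}

\begin{lemma}\label{lem:near}
The set $\cF\cap\{\pos_P>m\}$ has density at most $p_m/10$.
\end{lemma}

\begin{proof}
By \eqref{eq:eta}, the positions larger than $n-m+k-1$ contribute at most $\eta\le\theta^{n-m}/40$. For $m<j\le n-m+k-1$ we have $2j\ge n+1$. So \eqref{eq:local} applies with $S=S'=\cF\cap\{\pos_P=j\}$, and this set has density at most $6\sqrt{n\theta^{n-1}p_j}$. In this range the $p_j$ form a geometric progression bounded by $q^{k-1}\theta^m\le128\,\theta^m$. The sum over $j$ is therefore at most
\[
 240\sqrt n\,\theta^{(n+m-1)/2}\le240\sqrt n\,\theta^{(m-2)/2}\,\theta^{n-m}\le\frac{\theta^{n-m}}{40},
\]
where we used $n\le2m+1$ and \eqref{eq:hyp}. It remains to recall that $p_m\ge\theta^{n-m}/2$.
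\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-chambers}]
The listed families were constructed in Section~\ref{sec:background}. For the converse, let
\[
 S=\{\pos_P=m\}\setminus\cF,\qquad S'=\cF\cap\{\pos_P\ge n+1-m\},
\]
and let $a,b$ be their densities. If $n$ is odd, Lemma~\ref{lem:middle} and the ratio bound \eqref{eq:hoffman} in dimension $2m$ show that $\cF\cap\{\pos_P=m+1\}$ has density at most $p_{m+1}/(q^m+1)$. For either parity it follows that $\alpha\le\alpha_n-a+b$, and so $a\le b$.

No chamber of $S'$ is opposite to a chamber of $\cF$. Applying Proposition~\ref{prop:local} to the whole layer and then to $S$, we get
\[
 \tfrac12p_mb\le\langle\one_{\{\pos_P=m\}},A\one_{S'}\rangle
 =\langle\one_S,A\one_{S'}\rangle
 \le2b^2+3\sqrt{n\theta^{n-1}p_m}\;b .
\]
Lemma~\ref{lem:near} gives $2b\le p_m/5$. Also $3\sqrt{n\theta^{n-1}p_m}\le3\sqrt{2n\theta^{m-1}}\,p_m\le p_m/5$ by \eqref{eq:hyp}. Thus $\frac12p_mb\le\frac25p_mb$, which forces $b=0$.

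Consequently $\alpha=\alpha_n$, and $\cF$ contains all of $\{\pos_P\le m\}$. This completes the even case. If $n$ is odd, the rest of $\cF$ must be the full preimage of an EKR family of $V/P$ of density $\alpha_{2m}$. Condition \eqref{eq:hyp} also holds in dimension $2m$, so the even case identifies that family.
\end{proof}

\section{Upper bound for Hermitian polar spaces}\label{sec:herm}

We follow the same plan: a trace bound for the higher eigenspaces, and then squaring. There is now one additional eigenspace, with a large negative eigenvalue, which we handle by a sixth moment.

In this section $d\ge5$ is odd. Asymptotic notation refers to an arbitrary sequence of distinct pairs $(d,q)$, so that $q^{9/2-d}\to0$.

\subsection{Reduction to Hermitian matrices}

There are $\nu_d=\prod_{i=1}^d(q^{2i-1}+1)$ generators. A pencil has $\nu_{d-1}$ members, and each generator is disjoint from $q^{d^2}$ others \cite[Section~9.4]{BCN}. Put
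\[
 \rho=\frac{q^{(d-1)^2}}{\nu_{d-1}}=\prod_{i=1}^{d-1}\bigl(1+q^{1-2i}\bigr)^{-1}\ge e^{-q/(q^2-1)}\ge e^{-2/3}.
\]
Let $\mathcal M$ be the additive group of $d\times d$ Hermitian matrices over $\F_{q^2}$. A \emph{star} is a nonempty set $\{M\in\mathcal M:Mx=y\}$ with $x\ne0$. It has density $q^{1-2d}$.

\begin{lemma}\label{lem:reduce}
Let $\cF$ be an intersecting family of generators that is not contained in a pencil. There is a set $\mathcal A\subseteq\mathcal M$ of density at least $|\cF|/\nu_d$ such that $M-M'$ is singular for all $M,M'\in\mathcal A$, and $\mathcal A$ has density at most $\rho^{-1}-1$ inside every star.
\end{lemma}

\begin{proof}
By averaging, there is a generator $L_\infty$ such that $\cF$ has density at least $|\cF|/\nu_d$ among the generators disjoint from $L_\infty$. After scaling the form, choose coordinates in which it is $x^*y'-y^*x'$ on $\F_{q^2}^d\oplus\F_{q^2}^d$, and $L_\infty$ is the second summand. The generators disjoint from $L_\infty$ are the graphs of the matrices in $\mathcal M$. Two such graphs meet nontrivially if and only if the difference of the matrices is singular. Let $\mathcal A$ be the set corresponding to $\cF$.

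A star consists of $\rho\,\nu_{d-1}$ generators through an isotropic point $P$. Choose $L'\in\cF$ with $P\not\subseteq L'$. A generator $L\supseteq P$ is disjoint from $L'$ exactly when $L/P$ is disjoint from the generator $((L'\cap P^\perp)+P)/P$ of $P^\perp/P$. This happens for $\rho\,\nu_{d-1}$ choices of $L$. So at most $(1-\rho)\nu_{d-1}$ members of $\cF$ contain $P$.
\end{proof}

\subsection{Eigenvalues}

Fix a nontrivial additive character $\psi$ of $\F_q$. The characters of $\mathcal M$ are $\chi_Y(M)=\psi(\tr YM)$ for $Y\in\mathcal M$. The group $\mathrm{GL}_d(\F_{q^2})$ acts transitively, by congruence, on the matrices of each rank. Hence the average of $\chi_Y$ over invertible matrices is a real number $\beta_r$ that depends only on the rank $r$ of $Y$. It also equals the average of $\chi_Y(I)$ over all $Y$ of rank $r$.

\begin{lemma}\label{lem:hermeig}
We have
\[
 \beta_1=-\frac1{q^d-1},\qquad \beta_2=-(1+o(1))\,q^{1-2d},\qquad |\beta_r|\le2q^{9/2-3d}\quad(r\ge3).
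\]
\end{lemma}

\begin{proof}
Let $k_r$ be the number of matrices of rank $r$. Every matrix of rank one equals $xx^*$ for exactly $q+1$ vectors $x$, so $k_1=(q^{2d}-1)/(q+1)$. Since $\sum_x\psi(x^*x)=(-q)^d$, we get $\beta_1=((-q)^d-1)/(q^{2d}-1)$.

The sum of two independent uniform matrices of rank one is uniform given its rank. That rank is $0$ with probability $1/k_1$ and $1$ with probability $(q-2)/k_1$. Thus
\[
 \beta_1^2=\frac{1+(q-2)\beta_1}{k_1}+\Bigl(1-\frac{q-1}{k_1}\Bigr)\beta_2 ,
\]
which gives the estimate for $\beta_2$.

For the other eigenvalues we use their multiplicities. We have
\[
 k_r=\qbin dr{q^2}\,q^{r^2}\prod_{i=1}^r\bigl(1+(-q)^{-i}\bigr)\ge\tfrac12q^{r(2d-r)} .
\]
Parseval's identity gives $\sum_rk_r\beta_r^2=q^{d^2}/k_d\le2$. Hence $\beta_r^2\le4q^{9-6d}$ for $r\ge3$.
\end{proof}

For the next two subsections, let $f=\sum_Y\hat f(Y)\chi_Y$ be the indicator of any subset of $\mathcal M$ of density $\alpha$. Write $W_r$ for the sum of $|\hat f(Y)|^2$ over the matrices of rank $r$.

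\subsection{Rank one}

Self-dual codes enter the next proof as they do in the moment formulas for stabilizer states \cite{GNW}.

\begin{lemma}\label{lem:rankone}
We have $W_1\le q^2\alpha^{5/3}$.
\end{lemma}

\begin{proof}
The rank one part of $f$ is the real function $g=\sum_xa(x)\chi_{xx^*}$, where $a(0)=0$ and $a(x)=\hat f(xx^*)/(q+1)$ for $x\neq0$. Note that $\sum_x|a(x)|^2=W_1/(q+1)$, and
\[
 \|g\|_6^6=\sum_{x_1x_1^*+\dots+x_6x_6^*=0}a(x_1)\cdots a(x_6).
\]
The condition says that the rows of the $d\times6$ matrix $(x_1,\dots,x_6)$ span a totally isotropic subspace of $\F_{q^2}^6$. They therefore lie in one of the $\nu_3$ subspaces $C$ with $C=C^\perp$.

Fix $C$, and choose a set $J$ of three coordinates onto which $C$ projects bijectively. A vector of $C$ supported on $J$ is orthogonal to all of $C$, so it is zero. Hence $C$ also projects bijectively onto the other three coordinates. The matrices with rows in $C$ are thus parametrized both by $(x_j)_{j\in J}$ and by $(x_j)_{j\notin J}$. By Cauchy--Schwarz, the absolute values of their terms sum to at most $(\sum_x|a(x)|^2)^3$. So
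\[
 \|g\|_6^6\le\frac{\nu_3}{(q+1)^3}\,W_1^3\le q^6W_1^3 .
\]
H\"older's inequality now gives $W_1=\langle f,g\rangle\le\alpha^{5/6}q\,W_1^{1/2}$.
\end{proof}

\subsection{Rank two}

The following is the counterpart of Proposition~\ref{prop:global}. This time we need the leading constant to be $1$.

\begin{proposition}\label{prop:ranktwo}
Suppose that $\alpha\asymp q^{1-2d}$, and let $\delta$ be the largest average of $f$ on a star. Then $W_2\le(\delta+o(1))\alpha$.
\end{proposition}

\begin{proof}
Let $g$ be the rank two part of $f$. It is real, and Cauchy--Schwarz gives
\begin{equation}\label{eq:triple}
 \frac{W_2^2}\alpha\le\langle f,g^2\rangle
 =\sum_{Y,Y'}\hat f(Y)\hat f(Y')\overline{\hat f(Y+Y')},
\end{equation}
where $Y$ and $Y'$ have rank two.

For each point $\langle x\rangle$ of $\F_{q^2}^d$, consider the subgroup $\cY_x=\{xy^*+yx^*:y\in\F_{q^2}^d\}$. It is the annihilator of $\{M:Mx=0\}$. So $f_x=\sum_{Y\in\cY_x}\hat f(Y)\chi_Y$ is the conditional expectation of $f$ given $Mx$, and $\delta_x:=\max f_x\le\delta$. Let $g_x$ be the rank two part of $f_x$. Exactly $q$ elements of $\cY_x$ have rank less than two.

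A matrix $Y$ of rank two lies in $\cY_x$ if and only if the form $Y$ vanishes on the hyperplane $x^\perp$. A non-degenerate Hermitian plane has $q+1$ isotropic points, so this happens for $q+1$ points $\langle x\rangle$, all in $\im Y$. Thus
\begin{equation}\label{eq:cover}
 \sum_{\langle x\rangle}\|g_x\|^2=(q+1)W_2 .
\end{equation}
For distinct points $\langle x\rangle,\langle x'\rangle$, a rank two element of $\cY_x\cap\cY_{x'}$ has the form $b\,xx'^*+\bar b\,x'x^*$. There are at most $q^2$ of these.

We also use the following fact. If $Z=Y+Y'$ and $\im Y\cap\im Y'=0$, then $Z$ and $\im Y$ determine $Y$. Indeed, $\im Y'=Z((\im Y)^\perp)$, and $Y$ is the component of $Z$ along $\im Y$. We now divide the pairs in \eqref{eq:triple} into cases.

\emph{Case 1: $Z=Y+Y'$ has rank at least three.} Then $\im Z=\im Y+\im Y'$. Given $Z$ of rank four, there are at most $\qbin42{q^2}\le2q^8$ choices of $Y$, by the fact above. Given $Z$ of rank three, there are at most $\qbin32{q^2}q^4\le2q^8$ choices. By Cauchy--Schwarz, these pairs contribute at most $2q^4W_2\sqrt\alpha=o(\alpha)$.

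\emph{Case 2: $\im Y=\im Y'$.} Each $Y$ has at most $q^4$ partners, and $|\hat f|\le\alpha$. The absolute values of these terms sum to at most $q^4\alpha W_2$. This is $o(\alpha)$ even after multiplication by $q+1$.

In the remaining cases the images meet in a point $\langle x\rangle$, and $Y+Y'$ has rank at most two. In a basis $x,y,z$ with $\im Y=\langle x,y\rangle$ and $\im Y'=\langle x,z\rangle$,
\[
 Y=\begin{pmatrix}a&b&0\\\bar b&c&0\\0&0&0\end{pmatrix},\qquad
 Y'=\begin{pmatrix}a'&0&b'\\0&0&0\\\bar b'&0&c'\end{pmatrix}.
\]
The numbers $\Delta=ac-b\bar b$ and $\Delta'=a'c'-b'\bar b'$ are nonzero, and the determinant of the sum is $c'\Delta+c\Delta'=0$. So $c$ and $c'$ are both zero or both nonzero.

\emph{Case 3: $c,c'\ne0$.} With $R=(\Delta/c)xx^*$, completing the square gives $Y=R+R'$ and $Y'=-R+R''$. Here $R,R',R''$ have rank one and independent images. For matrices $R,R'$ of rank one, put $B(R,R')=|\hat f(R+R')|$ if the sum has rank two, and $B(R,R')=0$ otherwise. By the fact above, $\sum B^2\le(q^2+1)W_2$. These pairs contribute at most
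\[
 \sum_{R,R',R''}B(R,R')B(-R,R'')B(R',R'')\le\Bigl(\sum B^2\Bigr)^{3/2}=O(q^3\alpha^{3/2})=o(\alpha).
\]

\emph{Case 4: $c=c'=0$.} These are the pairs with distinct images that lie in a common $\cY_x$. The sum over all pairs of rank two in $\cY_x$ is $\langle f_x,g_x^2\rangle\le\delta_x\|g_x\|^2$. Summing over $\langle x\rangle$ counts each pair of Case 4 once, and each pair of Case 2 at most $q+1$ times.

Altogether,
\begin{equation}\label{eq:stars}
 \frac{W_2^2}\alpha\le\sum_{\langle x\rangle}\delta_x\|g_x\|^2+o(\alpha).
\end{equation}
Fix $\gamma>0$. By \eqref{eq:cover}, the points with $\delta_x<\gamma/(q+1)$ contribute at most $\gamma W_2$. Every other point satisfies
\[
 \|g_x\|^2\ge\delta_x^2q^{1-2d}-q\alpha^2\ge c_\gamma\,\alpha/q^2
\]
for a constant $c_\gamma>0$, far enough along the sequence. By \eqref{eq:cover} there are $O(q^3)$ such points. Any two of their subgroups share at most $q^2$ matrices of rank two. So the sum of $\|g_x\|^2$ over these points is at most $W_2+O(q^8\alpha^2)=W_2+o(\alpha)$.

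Thus \eqref{eq:stars} gives $(W_2/\alpha)^2\le(\delta+\gamma)W_2/\alpha+o(1)$. Since $\gamma$ is arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-herm}]
Consider a sequence of distinct pairs $(d,q)$, each with an intersecting family $\cF$ that has at least $\nu_{d-1}$ members and is not a pencil. Let $f$ be the indicator of the set given by Lemma~\ref{lem:reduce}, and write its density as $\alpha=s\,q^{1-2d}$. Since $\nu_{d-1}/\nu_d=1/(q^{2d-1}+1)$, we have $s\ge1-o(1)$.

No difference of two elements of this set is invertible, so $\alpha^2+\sum_{r\ge1}\beta_rW_r=0$. Lemmas~\ref{lem:hermeig} and~\ref{lem:rankone}, together with $\sum_rW_r\le\alpha$, give
\begin{equation}\label{eq:final}
 1-o(1)\le q^{(5-d)/3}s^{-1/3}+\frac{W_2}{s\,\alpha}.
\end{equation}
In particular $s=O(1)$. So Proposition~\ref{prop:ranktwo} applies, and $W_2/\alpha\le\rho^{-1}-1+o(1)$.

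If $d\ge7$ along the sequence, the first term on the right of \eqref{eq:final} tends to $0$. The second is at most $e^{2/3}-1+o(1)$, and $e^{2/3}-1<0.95$. This is a contradiction, so only finitely many such pairs exist.

If $d=5$, then $q\to\infty$ and $\rho\to1$, so \eqref{eq:final} gives $s\le1+o(1)$. Hence $|\cF|\le\alpha\,\nu_5\le(1+o(1))q^{16}$. A pencil has $(1+o(1))q^{16}$ members, which completes the proof.
\end{proof}

\begin{remark}
The difficulty at $d=5$ reflects a second example. The generators that meet a fixed generator in dimension at least three are pairwise intersecting, and there are $(1+o(1))q^{16}$ of them. They account for the first term of \eqref{eq:final}, and they fall short of a pencil only at order $q^{15}$.
\end{remark}

We expect the exclusions in both upper bounds to be unnecessary. The second half of the following statement is the remaining part of the problem left open in \cite{PSV}.

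\begin{Con}
Let $q$ be any prime power. For odd $n\ge5$, every EKR family of chambers of $\F_q^n$ has density at most $\alpha_n$. For odd $d\ge5$, the largest intersecting families of generators of $H(2d-1,q^2)$ are the pencils.
\end{Con}

\end{document}
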